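\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,linesnumbered,noline,noend]{algorithm2e}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\title{A Square-Root Threshold for Distributed Coloring\\ of Degenerate Graphs in the LOCAL Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The greedy algorithm colors every $d$-degenerate graph with $d+1$ colors. We determine, up to logarithmic factors, how many additional colors a fast distributed algorithm needs. The answer is $\sqrt d$.

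Our main result is a lower bound. There is a constant $c>0$ such that, for every large $d$, coloring $n$-vertex $d$-degenerate graphs with $d+c\sqrt{d/\log d}$ colors takes $\Omega(n/d^3)$ rounds, even for randomized and quantum algorithms. Earlier linear lower bounds reached only $d+1$ colors. They propagate a constraint along a chain of cliques, and one spare color breaks the chain. We build a chain that uses the discrepancy of a set system to repair the damage done by the spare colors.

We complement this with a deterministic algorithm that, for any $k\le\log_2 n$, uses $d+O(\sqrt{kd\log\Delta})$ colors and $\sqrt d\,n^{1/k}\polylog n$ rounds, where $\Delta$ is the maximum degree. For constant $k$ and $\Delta$ polynomial in $d$, the two bounds on the number of additional colors differ by a factor of $O(\log d)$.
\end{abstract}

\section{Introduction}

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each one has at most $d$ earlier neighbors. Coloring the vertices in this order gives a proper coloring with $d+1$ colors. We ask how close to this number one can get in the LOCAL model. Here the vertices of the input graph are processors with distinct identifiers. In every round each of them may exchange arbitrarily long messages with its neighbors, and at the end each must announce its own color. The cost of an algorithm is its number of rounds.

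Degeneracy is the parameter behind the simplest coloring bounds for sparse graphs, such as two colors for forests and six for planar graphs. It can be far smaller than the maximum degree $\Delta$. The difficulty for a distributed algorithm is that a suitable order cannot be found locally. The standard substitute repeatedly removes all vertices whose degree is not much above the average, and this loses a factor of two. In this way Barenboim and Elkin \cite{BE10} colored graphs of arboricity $a$ with $\lfloor(2+\varepsilon)a\rfloor+1$ colors, and they later asked whether substantially fewer than $2a$ colors can be reached efficiently \cite[Chapter 11]{BE13}. Aboulker, Bonamy, Bousquet and Esperet \cite{ABBE} obtained $2a$ colors for $a\ge2$ in $O(a^4\log^3n)$ rounds. Cliques show that this is optimal in terms of arboricity. In terms of degeneracy it is $2d$ colors, about twice the greedy bound.

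More is known for particular families. Chechik and Mukhtar \cite{CM} colored planar graphs, which are $5$-degenerate, with six colors in $O(\log n)$ rounds. They also colored triangle-free planar graphs, which are $3$-degenerate, with four colors. Postle \cite{Postle} brought the number of colors for planar graphs down to five. For chordal graphs, Konrad and Zamaraev \cite{KZ} gave a $(1+\varepsilon)$-approximation, and Bousquet, Feuilloley, Heinrich and Rabie \cite{BFHR} reached $d+2$ colors in $O(d\log n)$ rounds. For general $d$-degenerate graphs, Bera, Chakrabarti and Ghosh \cite{BCG} used a random partition of the vertices to get close to $d$ colors in streaming and massively parallel models. They also proved lower bounds on space and queries. These models allow global communication.

On the negative side, $d+1$ colors require $\Omega(n)$ rounds. Linial \cite{Linial} proved this for paths. Chechik and Mukhtar \cite{CM} proved it for $2$-degenerate outerplanar graphs and $3$-degenerate planar graphs (see also \cite{ABBE}), and their construction extends to every fixed $d$. It chains together copies of $K_{d+2}$ minus an edge, in which the two non-adjacent vertices must receive the same color. With a single additional color the constraint disappears. As far as we know, it has been open whether $d+2$ colors suffice for coloring all $d$-degenerate graphs in $O(\log n)$ rounds, for each fixed $d$.

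We show that no constant number of additional colors suffices, and that the right number is about $\sqrt d$. Our main result (Theorem~\ref{thm:lower}) is that, for an absolute constant $c>0$ and all large $d$,
\[
d+c\sqrt{d/\log d}\ \text{ colors require at least }\ \lfloor n/d^3\rfloor-1\ \text{ rounds,}
\]
even on graphs of maximum degree at most $2d^3$. In the other direction (Theorem~\ref{thm:upper}), for every $k\le\log_2n$,
\[
d+O(\sqrt{kd\log\Delta})\ \text{ colors can be reached deterministically in }\ \sqrt d\,n^{1/k}\polylog n\ \text{ rounds.}
\]
Thus, on graphs whose maximum degree is polynomial in $d$, the complexity drops from linear to $O(n^\varepsilon)$ at $d+d^{1/2\pm o(1)}$ colors. Without any assumption on the degrees, $O(\sqrt d\log n)$ additional colors suffice for $\sqrt d\polylog n$ rounds. We do not know whether these logarithms of $\Delta$ and $n$ can be replaced by logarithms of $d$. The lower bound also yields locally degenerate graphs of large chromatic number, and a linear lower bound on the number of recolorings in dynamic coloring.

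The lower bound starts from the chain of Chechik and Mukhtar, but transmits a set of $\Theta(d)$ colors instead of a single color. If there are $s$ spare colors, each link may lose $s$ members of the set, so the set has to be replenished. To do so we send copies of it to many tests. Each test counts the members that lie in a prescribed half of the palette and doubles the count, and the largest result is passed on. An average test gains nothing. However, a set that contains half of the palette cannot be split evenly by all the tests, so the best test gains about $\sqrt{d\log d}$. This pays for the $O(s\log d)$ members lost along the way. The idea of restoring a decaying signal goes back to von Neumann \cite{vN}, and the tests come from the classical discrepancy bound for random set systems (see \cite{Spencer}). The main point is to implement all of this by a graph that is $d$-degenerate when read from either end. The last step is Linial's method \cite{Linial} of exhibiting an uncolorable graph that looks locally like a legal input, which Coiteux-Roy et al.\ \cite{CR} extended to quantum algorithms.

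\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, and $[k]=\{1,\dots,k\}$. A $q$-coloring always means a proper coloring with colors from $[q]$. A \emph{$d$-order} of a graph is a linear order of its vertices in which every vertex has at most $d$ earlier neighbors. To \emph{join} two disjoint vertex sets is to add all edges between them. The \emph{weak diameter} of a set of vertices is the largest distance in the whole graph between two of its members. The power $G^r$ has an edge between every two vertices at distance at most $r$ in $G$. Identifiers have $O(\log n)$ bits. The vertices know $n$, $d\ge1$, and an upper bound $\Delta\ge2$ on the maximum degree; one may always take $\Delta=n$.

The lower bound uses just one property of $R$-round algorithms. It holds for deterministic, randomized and quantum algorithms, including those with shared randomness or shared entanglement (see \cite{CR}).

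\begin{observation}[Non-signaling]\label{obs:ns}
Let two inputs have the same vertices and identifiers, and let $U$ be a set of vertices. Suppose that the inputs differ only in edges whose endpoints are all at distance more than $R$ from $U$, in both inputs. Then the outputs of an $R$-round algorithm on $U$ have the same joint distribution in the two inputs.
\end{observation}

The algorithm relies on three known results.

\begin{theorem}[Network decomposition \cite{CR}]\label{thm:nd}
For every integer $1\le k\le\log_2n$, one can deterministically partition the vertices of a graph into clusters of weak diameter $n^{1/k}\polylog n$, and give each cluster a label in $[k]$, so that distinct clusters with the same label are non-adjacent. This takes $n^{1/k}\polylog n$ rounds.
\end{theorem}

\begin{theorem}[Distributed local lemma \cite{MT,RG}]\label{thm:lll}
Let the vertices $v$ of a graph of maximum degree at most $\Delta$ hold independent random variables $x_v$ with finite ranges. Let each $v$ also hold a bad event that is determined by the variables of $v$ and its neighbors and has probability at most $p$. If $ep(\Delta^2+1)\le1/2$, then values that avoid all bad events can be found deterministically in $\polylog n$ rounds.
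\end{theorem}

This is the parallel algorithm of Moser and Tardos combined with the derandomization theorem of Rozho\v{n} and Ghaffari for locally checkable problems.

\begin{theorem}[\cite{GK}]\label{thm:arb}
Graphs of arboricity at most $d$, and hence $d$-degenerate graphs, can be $3d$-colored deterministically in $\polylog n$ rounds.
\end{theorem}

We use the Chernoff bound in the following form.

\begin{claim}\label{claim:chernoff}
If $Z$ is a sum of independent indicators with $\mathbb E Z\le\mu$, then for all $0<\eta\le1$ and $\lambda>0$ we have $\Pr[Z\ge(1+\eta)\mu+\lambda/\eta]\le e^{-\lambda}$.
\end{claim}

\begin{proof}
We have $\mathbb E e^{\eta Z}\le e^{(e^\eta-1)\mu}\le e^{\eta(1+\eta)\mu}$. Apply Markov's inequality.
\end{proof}

Section~\ref{sec:upper} gives the algorithm. Section~\ref{sec:relays} introduces relays, the building blocks of the lower bound. Section~\ref{sec:lower} assembles them and proves the main theorem and its consequences. The last two sections can be read without Section~\ref{sec:upper}.

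\section{Finding a coloring of $d$-degenerate graphs}\label{sec:upper}

A region of small diameter can compute a $d$-order of its own vertices, but the orders of different regions may disagree. We therefore let the regions overlap, and let each vertex choose a region at random with probabilities that change slowly across the graph. Each region receives a matching share of the palette. The additional colors absorb the random fluctuations. This is a locally varying version of the random partition in \cite{BCG}.

Fix $1\le k\le\log_2n$ and let $\lambda=\ln(6(\Delta^2+1))$. Until the last proof of the section we assume that $k\lambda\le d$. Set
\[
\rho=\lceil\sqrt{dk}\rceil,\qquad \eta=\sqrt{k\lambda/d}\le1,\qquad \gamma=(1+\eta)d/\rho,\qquad \beta=3\gamma+\lambda/\eta+1.
\]
Apply Theorem~\ref{thm:nd} to $G^{2\rho}$, where $G$ is the input graph, and let $U_j$ be the union of the clusters with label $j$. The \emph{region} of a cluster $C$ is the set of vertices at distance less than $\rho$ from $C$ in $G$, and it inherits the label of $C$. Distinct clusters with the same label are more than $2\rho$ apart, so their regions are disjoint and non-adjacent. For $0\le j\le k$ define
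\[
a_j(v)=\max\{0,\ \rho-\dist_G(v,U_1\cup\dots\cup U_j)\},
\]
where the distance to the empty set is infinite. For $j\in[k]$ let $w_j(v)=a_j(v)-a_{j-1}(v)$. The definitions give the following.

\begin{observation}\label{obs:ramp}
For every vertex $v$ we have $0=a_0(v)\le a_1(v)\le\dots\le a_k(v)=\rho$. If $w_j(v)>0$, then $v$ lies in a region with label $j$. If $u$ and $v$ are adjacent, then $|a_j(u)-a_j(v)|\le1$ for all $j$, and hence $w_j(u)\le w_j(v)+2$.
\end{observation}

Given a number $x_v\in[\rho]$, the \emph{class} of $v$ is the unique $j$ with $a_{j-1}(v)<x_v\le a_j(v)$. The \emph{palette} of a vertex $v$ of class $j$ is the set of integers $y$ with
\begin{equation}\label{eq:palette}
\gamma\,(a_{j-1}(v)+1)+(j-1)\beta\ <\ y\ \le\ \gamma\,a_j(v)+j\beta .
\end{equation}
Suppose that every region has fixed a $d$-order of the subgraph that it induces. A vertex $v$ of class $j$ is \emph{overloaded} if at least
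\[
\theta_j(v)=\gamma\,(w_j(v)+2)+\lambda/\eta
\]
of its neighbors have class $j$ and precede it in its region with label $j$.

\medskip
\begin{algorithm}[H]\small
\caption{Color a $d$-degenerate graph}\label{alg:main}
Compute the decomposition of $G^{2\rho}$, the regions, and the numbers $a_j(v)$.\\
In every region, collect the induced subgraph and choose a $d$-order of it.\\
Use Theorem~\ref{thm:lll} to choose the numbers $x_v$ so that no vertex is overloaded.\label{line:lll}\\
In every region, with label $j$ say, go over the vertices of class $j$ in the chosen order. Give each the least color of its palette that none of its earlier neighbors of class $j$ has received.\label{line:greedy}
\end{algorithm}
\medskip

We first justify line~\ref{line:lll}.

\begin{lemma}\label{lem:overload}
If the numbers $x_v$ are independent and uniform in $[\rho]$, then the events ``$v$ is overloaded'' satisfy the conditions of Theorem~\ref{thm:lll}.
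\end{lemma}

\begin{proof}
The event of $v$ depends only on the numbers of $v$ and its neighbors. Condition on $x_v$, and let $j$ be the class of $v$. At most $d$ neighbors $u$ precede $v$ in its region with label $j$. Each has class $j$ independently, with probability $w_j(u)/\rho\le(w_j(v)+2)/\rho$. For $\mu=d(w_j(v)+2)/\rho$ we have $\theta_j(v)=(1+\eta)\mu+\lambda/\eta$. By Claim~\ref{claim:chernoff}, $v$ is overloaded with probability at most $p=e^{-\lambda}$, and $ep(\Delta^2+1)=e/6<1/2$.
\end{proof}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} produces a proper coloring with at most $d+9\sqrt{dk\lambda}$ colors.
\end{lemma}

\begin{proof}
The interval in \eqref{eq:palette} has length $\gamma w_j(v)-\gamma+\beta=\theta_j(v)+1$, so it contains more than $\theta_j(v)$ integers. Since $v$ is not overloaded, line~\ref{line:greedy} finds a color for it.

Let $u$ and $v$ be adjacent. If both have class $j$, they lie in the same region with label $j$, and line~\ref{line:greedy} gives them different colors. Otherwise, let $u$ have class $i$ and $v$ have class $j>i$. By Observation~\ref{obs:ramp}, the color of $u$ is at most
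\[
\gamma a_i(u)+i\beta\le\gamma(a_{j-1}(v)+1)+(j-1)\beta,
\]
which is less than the color of $v$.

All colors are positive and at most $\gamma\rho+k\beta=d+\eta d+3k\gamma+k\lambda/\eta+k$. Here $\eta d=k\lambda/\eta=\sqrt{dk\lambda}$ and $3k\gamma\le6\sqrt{dk}$. Also $k\le\sqrt{dk}$, since $k\le d$. As $\lambda\ge1$, the bound follows.
\end{proof}

\begin{theorem}\label{thm:upper}
For every integer $1\le k\le\log_2n$, a deterministic LOCAL algorithm colors $n$-vertex $d$-degenerate graphs of maximum degree at most $\Delta$ with $d+O(\sqrt{kd\log\Delta})$ colors in $\sqrt d\,n^{1/k}\polylog n$ rounds.
\end{theorem}

\begin{proof}
If $k\lambda>d$, then $3d\le d+2\sqrt{dk\lambda}$ and Theorem~\ref{thm:arb} suffices. Otherwise run Algorithm~\ref{alg:main} and apply Lemma~\ref{lem:correct}. A round on $G^{2\rho}$ takes $2\rho$ rounds on $G$, and every region has weak diameter $\rho\,n^{1/k}\polylog n$. All regions work in parallel, and line~\ref{line:lll} takes $\polylog n$ rounds. Since $\rho=O(\sqrt{d\log n})$, the running time is as stated.
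\end{proof}

\section{Relays}\label{sec:relays}

For the rest of the paper $d$ is large and $h=\lfloor(d+1)/16\rfloor$. Consider a clique $P$ on $d+1$ vertices and a subset $T\subseteq P$ with $|T|\ge8h$. In a $(d+1+s)$-coloring, the vertices of $P$ serve as names for all but $s$ of the colors. We can forbid a named color at a vertex by making that vertex adjacent to the name.

\begin{definition}[Relay]
Let $I,O\subseteq P\setminus T$ with $|I|=|O|=g\le4h$. A \emph{relay} of type $(I,O)$ over $(P,T)$ is a clique on $|T|+g$ new vertices, divided into an \emph{entrance} $A$ of size $g$, a \emph{body} $D$ of size $|T|-g$, and an \emph{exit} $B$ of size $g$. The entrance is joined to $P\setminus(T\cup I)$, the body to $P\setminus T$, and the exit to $P\setminus(T\cup O)$.
\end{definition}

For a relay $b$ we write $A_b,B_b,I_b,O_b$ for the corresponding sets. To \emph{link} $b'$ to $b$, written $b'\to b$, is to join $B_{b'}$ to $A_b$. Given a coloring $\varphi$, define
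\[
\In(b)=\{w\in I_b:\varphi(w)\notin\varphi(A_b)\},\qquad
\Out(b)=\{w\in O_b:\varphi(w)\in\varphi(B_b)\}.
\]
A color that appears on $B_{b'}$ cannot appear on a set joined to $B_{b'}$. Hence
\begin{equation}\label{eq:link}
b'\to b\quad\Longrightarrow\quad \Out(b')\cap I_b\subseteq\In(b).
\end{equation}

Keeping colors away from the entrance of a relay forces colors onto its exit, with a loss of at most $s$.

\begin{lemma}\label{lem:relay}
Let $b$ be a relay of type $(I,O)$. In every $(d+1+s)$-coloring, $|\Out(b)|\ge|\In(b)|-s$. If $I=O$, then moreover $|\In(b)\setminus\Out(b)|\le s$.
\end{lemma}

\begin{proof}
The relay uses $|T|+g$ distinct colors, and at least $|T|+g-s$ of them have the form $\varphi(w)$ with $w\in P$. At least $g-s$ of these vertices $w$ lie outside $T$. For such a $w$, the color $\varphi(w)$ cannot appear on the body. If it appears on the entrance, then $w\in I\setminus\In(b)$. If it appears on the exit, then $w\in\Out(b)$. Therefore
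\[
\bigl|(I\setminus\In(b))\cup\Out(b)\bigr|\ge g-s.
\]
The left side is at most $g-|\In(b)|+|\Out(b)|$, which gives the first assertion. When $I=O$ it equals $g-|\In(b)\setminus\Out(b)|$, which gives the second.
\end{proof}

A relay can be appended to a $d$-order in either direction. The large set $T$ leaves room for two links on each side.

\begin{lemma}\label{lem:order}
Suppose that a graph containing $P$ has a $d$-order. Add a relay over $(P,T)$, and join one of its two sides (the entrance or the exit) to a set of at most $8h$ further vertices of the old graph. Then the order extends to a $d$-order of the new graph.
\end{lemma}

\begin{proof}
By symmetry, assume that the side is the entrance. Append first the entrance, then the body, and then the exit. The number of earlier neighbors of a new vertex is at most
\begin{align*}
(d+1-|T|-g)+8h+(g-1)&\le d &&\text{in the entrance,}\\
(d+1-|T|)+(|T|-1)&=d &&\text{in the body,}\\
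(d+1-|T|-g)+(|T|+g-1)&=d &&\text{in the exit.}\qedhere
\end{align*}
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We use the parameters
\[
t=\Bigl\lfloor\sqrt{(h\ln h)/8}\Bigr\rfloor,\qquad
\ell=\lceil\log_2(8h^2)\rceil,\qquad m=2^\ell,\qquad
s=\Bigl\lfloor\frac{2t}{3\ell+5}\Bigr\rfloor,\qquad q=d+1+s.
\]
Thus $8h^2\le m<16h^2$ and $s=\Theta(\sqrt{d/\log d})$. We show that $q$-coloring $d$-degenerate graphs is a global problem.

\subsection{A family of tests}

The following discrepancy estimate is standard. We include a proof because we need all the sets to have exactly the same size.

\begin{lemma}\label{lem:tests}
A set $W$ of size $4h$ has subsets $S_1,\dots,S_m$, each of size $2h$, with the following property. For every $X\subseteq W$ with $|X|\ge2h$ there is a $j$ with $|X\cap S_j|\ge h+t$.
\end{lemma}

\begin{proof}
It suffices to treat sets with $|X|=2h$. Fix such an $X$, let $S$ be a uniformly random subset of $W$ of size $2h$, and put
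\[
p_i=\Pr[\,|X\cap S|=h+i\,]=\binom{2h}{h+i}^2\Big/\binom{4h}{2h}.
\]
The bounds $4^a/(2\sqrt a)\le\binom{2a}{a}\le4^a/\sqrt{2a}$ give $p_0\ge1/(2\sqrt h)$. We have $t\le h/4$, and $1-x\ge e^{-2x}$ for $0\le x\le1/2$. So for $1\le i\le t$,
\[
\frac{p_i}{p_{i-1}}=\Bigl(\frac{h-i+1}{h+i}\Bigr)^2\ge\Bigl(1-\frac{2i-1}{h}\Bigr)^2\ge e^{-4(2i-1)/h}.
\]
Hence $p_t\ge p_0\,e^{-4t^2/h}\ge p_0/\sqrt h\ge1/(2h)$. Now choose $S_1,\dots,S_m$ independently. They all fail for a given $X$ with probability at most $e^{-m/(2h)}\le e^{-4h}$. There are fewer than $2^{4h}$ sets $X$, so some choice works for all of them.
\end{proof}

\subsection{The chain}

Let $N\ge2$. We construct a graph $G$ with $N$ \emph{stages}. Take disjoint sets $W_0,\dots,W_N$ of size $4h$ and $T_1,\dots,T_N$ of size $d+1-8h\ge8h$. For each $i\in[N]$, make
\[
P_i=W_{i-1}\cup T_i\cup W_i
\]
a clique. It has $d+1$ vertices. To define stage $i$, choose $S_1,\dots,S_m\subseteq W_{i-1}$ by Lemma~\ref{lem:tests}, and split $W_i$ into two sets $W_i'$ and $W_i''$ of size $2h$. The stage consists of the following relays, all over $(P_i,T_i)$.

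\begin{enumerate}
\item \emph{The splitting tree.} This is a complete binary tree of relays of type $(W_{i-1},W_{i-1})$, with $m$ leaves. Every parent is linked to its two children. We call the root $\alpha_i$.
\item \emph{The tests.} For every $j\in[m]$ there are two relays, of types $(S_j,W_i')$ and $(S_j,W_i'')$. The $j$-th leaf of the splitting tree is linked to both.
\item \emph{The merging tree.} This is a complete binary tree of relays of type $(W_i,W_i)$, with $m$ leaves. Both relays of test $j$ are linked to its $j$-th leaf, and every child is linked to its parent. We call the root $\omega_i$.
\end{enumerate}

To complete $G$, link $\omega_i\to\alpha_{i+1}$ for every $i<N$. The links form an acyclic directed graph on the relays, with all in-degrees and out-degrees at most two. No link enters $\alpha_1$, and none leaves $\omega_N$.

Let $E_L$ be the set of all edges between $W_0$ and the entrance of $\alpha_1$. Let $E_R$ be the set of all edges between $W_N$ and the exit of $\omega_N$. Define
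\[
G_L=G+E_L,\qquad G_R=G+E_R,\qquad H=G+E_L+E_R .
\]

\begin{lemma}\label{lem:degenerate}
Both $G_L$ and $G_R$ are $d$-degenerate.
\end{lemma}

\begin{proof}
Start with the vertices of $W_0,T_1,W_1,\dots,T_N,W_N$, in this order. Each of them lies in a single clique $P_i$ together with all its earlier neighbors, so this is a $d$-order.

For $G_L$, add the relays in a topological order of the links. When a relay is added, its links to older relays join its entrance to at most two exits, that is, to at most $8h$ vertices. The relay $\alpha_1$ has no such links, and $E_L$ joins its entrance to $4h$ vertices. So Lemma~\ref{lem:order} applies at every step.

For $G_R$, add the relays in the reverse order. Now the exit of each new relay is joined to at most two older entrances or, in the case of $\omega_N$, to $W_N$. Lemma~\ref{lem:order} applies again.
\end{proof}

The next lemma is the heart of the proof. It says that a stage gains at least as much as it loses.

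\begin{lemma}\label{lem:stage}
In every $q$-coloring of $G$ and for every $i\in[N]$, if $|\In(\alpha_i)|\ge2h$ then $|\Out(\omega_i)|\ge2h$.
\end{lemma}

\begin{proof}
Let $X=\In(\alpha_i)\subseteq W_{i-1}$, and choose $j$ with $|X\cap S_j|\ge h+t$. The path from $\alpha_i$ to the $j$-th leaf $b$ of the splitting tree consists of $\ell+1$ relays of type $(W_{i-1},W_{i-1})$. By \eqref{eq:link} and the second assertion of Lemma~\ref{lem:relay}, each of them loses at most $s$ members of $X$. So $|X\setminus\Out(b)|\le(\ell+1)s$, and
\[
|\Out(b)\cap S_j|\ge h+t-(\ell+1)s.
\]
Let $b'$ and $b''$ be the two relays of test $j$. By \eqref{eq:link} and the first assertion of Lemma~\ref{lem:relay}, both $\Out(b')\subseteq W_i'$ and $\Out(b'')\subseteq W_i''$ have size at least $h+t-(\ell+2)s$. These two sets are disjoint. By \eqref{eq:link} they are both contained in $\In(b^*)$, where $b^*$ is the $j$-th leaf of the merging tree. Hence
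\[
|\In(b^*)|\ge2h+2t-(2\ell+4)s.
\]
The path from $b^*$ to $\omega_i$ consists of $\ell+1$ relays of type $(W_i,W_i)$. Applying \eqref{eq:link} and Lemma~\ref{lem:relay} along it gives
\[
|\Out(\omega_i)|\ge2h+2t-(3\ell+5)s\ge2h,
\]
by the choice of $s$.
\end{proof}

Every stage can therefore tell which of the two end sets of edges is present.

\begin{lemma}\label{lem:phases}
Let $i\in[N]$. Every $q$-coloring of $G_L$ has $|\Out(\omega_i)|\ge2h$, and every $q$-coloring of $G_R$ has $|\Out(\omega_i)|<2h$. In particular, $H$ has no $q$-coloring.
\end{lemma}

\begin{proof}
By \eqref{eq:link}, $\Out(\omega_i)\subseteq\In(\alpha_{i+1})$ for $i<N$. So by Lemma~\ref{lem:stage}, if $|\Out(\omega_i)|\ge2h$ holds at some stage, then it holds at all later stages. In $G_L$ the edges $E_L$ force $\In(\alpha_1)=W_0$, so it holds at the first stage, and hence everywhere. In $G_R$ the edges $E_R$ force $\Out(\omega_N)=\emptyset$, so it holds nowhere. A $q$-coloring of $H$ would be a $q$-coloring of both graphs.
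\end{proof}

\subsection{Lower bound for coloring $d$-degenerate graphs}

Give the vertices of $W_0$ \emph{level} $0$. Give level $i$ to the vertices of $T_i$, of $W_i$, and of the relays of stage $i$. A stage has $6m-2$ relays, each with at most $d+1$ vertices. Hence any one level, even together with $W_0$, has at most
\[
6m(d+1)<96h^2(d+1)\le\tfrac38(d+1)^3\le d^3/2
\]
vertices.

Given $n\ge d^3$, let $M=\lfloor n/d^3\rfloor$ and $N=2M$. Then $G$ has at most $n$ vertices. We bring this number to exactly $n$ by attaching a path, of level $0$, to one vertex of $W_0$. Lemmas~\ref{lem:degenerate} and~\ref{lem:phases} remain true, since the path can be placed last in both orders. The construction gives the following.

\begin{observation}\label{obs:levels}
The levels of two adjacent vertices of $H$ differ by at most one. Every edge of $E_L$ connects level $0$ to level $1$, and every edge of $E_R$ lies within level $N$. The maximum degree of $H$ is at most $2d^3$.
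\end{observation}

\begin{theorem}\label{thm:lower}
There are absolute constants $c>0$ and $d_0$ such that the following holds for all $d\ge d_0$ and $n\ge d^3$. Suppose that a deterministic, randomized or quantum LOCAL algorithm colors every $n$-vertex $d$-degenerate graph of maximum degree at most $2d^3$ with at most
\[
d+c\sqrt{d/\log d}
\]
colors, with success probability greater than $1/2$. Then it uses at least $\lfloor n/d^3\rfloor-1$ rounds.
\end{theorem}

\begin{proof}
Choose $c$ and $d_0$ so that $c\sqrt{d/\log d}\le s+1$ for all $d\ge d_0$. The algorithm then computes a $q$-coloring. Suppose that it uses $R<M-1$ rounds. By Lemma~\ref{lem:degenerate} and Observation~\ref{obs:levels}, both $G_L$ and $G_R$ are legal inputs. Let $\varphi_L$ and $\varphi_R$ be the outputs on them, with the same identifiers.

Let $U$ be the set of vertices of level $M$. By Observation~\ref{obs:levels}, all endpoints of $E_L\cup E_R$ are at distance at least $M-1>R$ from $U$. By Observation~\ref{obs:ns}, the restrictions of $\varphi_L$ and $\varphi_R$ to $U$ have the same distribution. We can therefore couple the two outputs so that they always agree on $U$: sample the common restriction first, and then sample each output conditioned on it. Each output fails with probability less than $1/2$. Hence there exist $q$-colorings $\varphi_L$ of $G_L$ and $\varphi_R$ of $G_R$ that agree on $U$.

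Color the levels up to $M$ by $\varphi_L$, and the levels from $M$ onward by $\varphi_R$. An edge of $H$ either has both ends at levels at most $M$, and then belongs to $G_L$, or has both ends at levels at least $M$, and then belongs to $G_R$. We have obtained a $q$-coloring of $H$, contrary to Lemma~\ref{lem:phases}.
\end{proof}

\subsection{Consequences}

Combining Theorem~\ref{thm:lower} with Theorem~\ref{thm:upper} for $k=\lceil2/\varepsilon\rceil$ locates the threshold.

\begin{corollary}\label{cor:threshold}
Fix $0<\varepsilon<1$ and $C\ge4$. Let $q(d)$ be the least number of colors with which the $d$-degenerate graphs of maximum degree at most $d^C$ can be colored in $O(n^\varepsilon)$ rounds, where the implied constant may depend on $d$. Then, as $d\to\infty$,
\[
\Omega\bigl(\sqrt{d/\log d}\bigr)\ \le\ q(d)-d\ \le\ O\bigl(\sqrt{d\log d}\bigr).
\]
The same bounds hold if $O(n^\varepsilon)$ is replaced by $o(n)$.
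\end{corollary}

A ball of radius less than $M$ in $H$ cannot meet both level $0$ and level $N$. It therefore induces a subgraph of $G_L$ or of $G_R$, and we obtain a purely graph-theoretic statement.

\begin{corollary}
For all large $d$ and all $n\ge d^3$, there is an $n$-vertex graph of chromatic number at least $d+\Omega(\sqrt{d/\log d})$ in which every ball of radius less than $\lfloor n/d^3\rfloor$ is $d$-degenerate.
\end{corollary}

Finally, the obstruction persists for a centralized algorithm that knows the whole graph but has to maintain its coloring as edges change.

\begin{corollary}
Let $c$, $d$ and $n$ be as in Theorem~\ref{thm:lower}. Any algorithm that maintains a coloring of an $n$-vertex $d$-degenerate graph with at most $d+c\sqrt{d/\log d}$ colors, under edge insertions and deletions, needs $\Omega(n/d^5)$ amortized recolorings per update.
\end{corollary}

\begin{proof}
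The set $\Out(\omega_i)$ is determined by the colors on level $i$. By Lemma~\ref{lem:phases}, any $q$-coloring of $G_L$ and any $q$-coloring of $G_R$ thus differ on each of the levels $1,\dots,N$. One can pass between $G_L$ and $G_R$ through $G$ with $|E_L|+|E_R|=32h^2\le d^2$ updates, and all intermediate graphs are $d$-degenerate. Each passage forces at least $N=\Omega(n/d^3)$ recolorings, and it can be repeated indefinitely.
\end{proof}

\end{document}
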